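\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bO}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\cmfvs}{\mathrm{\#minFVS}}
\newcommand{\cmds}{\mathrm{\#minDS}}

\title{Kernels for Counting Minimum Solutions:\\ Tight Exponents for Feedback Vertex Set and Planar Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A counting kernel, in the sense of Jansen and van der Steenhoven, is a polynomial-time algorithm that either solves a counting problem or replaces its input by a small instance with exactly the same count. They gave kernels with $\bO(k^5)$ vertices for minimum feedback vertex sets of size at most~$k$, and with $\bO(k^3)$ vertices for minimum dominating sets in planar graphs. We determine the optimal exponents for both problems, under hypotheses on the complexity of 3-SAT. For feedback vertex sets we obtain $\bO(k^2\log k)$ vertices and $\bO(k^3\log k)$ edges. For planar dominating sets we obtain $\bO(k^{3/2})$ vertices. Lowering either vertex exponent would solve 3-SAT with $m$ clauses in time $2^{\bO(m^{1-\delta})}$ for some $\delta>0$. A kernel of $\bO(k^{3-\varepsilon})$ bits for feedback vertex sets would give proofs of unsatisfiability that can be checked in such time. Thus counting needs cubic size, although the decision problem has a kernel with quadratically many edges.
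\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
Kernelization measures how far an instance can be shrunk in polynomial time without changing its answer~\cite{FLSZ}. For many decision problems the limits are well understood. \textsc{Feedback Vertex Set} has a kernel with $\bO(k^2)$ vertices and edges~\cite{Tho,Iwa}, and none with $\bO(k^{2-\varepsilon})$ bits unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{DvM}. A recent preprint makes the number of vertices subquadratic~\cite{Sub}. \textsc{Dominating Set} has a kernel with $\bO(k)$ vertices on planar graphs~\cite{AFN}.

Much less is known when the answer is the number of solutions. This number need not be bounded in terms of~$k$, so a small instance cannot always carry it. The frameworks of Thurley~\cite{Thu} and of Kim, Serna, and Thilikos~\cite{KST} therefore reduce to enumeration problems and to weighted problems, respectively. Lokshtanov, Misra, Saurabh, and Zehavi~\cite{LMSZ} allow a lifting step, which recovers the original count from the reduced one in polynomial time.

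We work in the model of Jansen and van der Steenhoven~\cite{JS}, in which the count must be preserved exactly but the algorithm may instead output it. Let $\cmfvs(G,k)$ be the number of minimum feedback vertex sets of~$G$ if these have size at most~$k$, and zero otherwise. Define $\cmds(G,k)$ likewise for dominating sets. The main theorem of~\cite{JS} is a kernel for $\cmfvs$ in which the number of vertices and the new parameter are $\bO(k^5)$. For $\cmds$ on planar graphs, the same paper achieves $\bO(k^3)$. We are not aware of later improvements. This leaves a wide gap to the decision problems, and we ask how much of it is inherent in counting.

\paragraph{Our results.}
Our first result lowers the exponent of the number of vertices from five to two.

\begin{theorem}\label{thm:upper}
Given a graph $G$ and an integer $k$, one can in deterministic polynomial time either
\begin{itemize}
\item compute $\cmfvs(G,k)$, or
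\item compute a simple graph $G'$ and an integer $k'$ with $\cmfvs(G',k')=\cmfvs(G,k)$, where $|V(G')|,k'=\bO(k^2\log k)$ and $|E(G')|=\bO(k^3\log k)$.
\end{itemize}
The statement also holds with the bounds replaced by $|V(G')|,|E(G')|,k'=\bO(k^3)$.
\end{theorem}

Our second result gives evidence that both exponents are optimal. Throughout, $m$ denotes the number of clauses of a 3-CNF formula.

\begin{theorem}\label{thm:lower}
Let $0<\varepsilon<1$ be rational.
\begin{enumerate}
\item[(a)] If $\cmfvs$ has a kernel with $\bO(k^{2-\varepsilon})$ vertices, then \#3-SAT can be solved in deterministic time $2^{\bO(m^{1-\varepsilon})}$.
\item[(b)] If $\cmfvs$ has a kernel with $\bO(k^{3-\varepsilon})$ bits, then \#3-SAT can be solved in nondeterministic time $2^{\bO(m^{1-\varepsilon/3})}$. In particular, unsatisfiability can be certified in that time.
\end{enumerate}
\end{theorem}

The conclusion of (a) contradicts the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH}, which excludes time $2^{\bO(m^{1-\delta})}$ for 3-SAT for every $\delta>0$. The conclusion of (b) contradicts its analogue for nondeterministic algorithms that certify unsatisfiability. The recently announced refutations of the Exponential Time Hypothesis do not save a fixed power in the exponent, and so leave these hypotheses intact; see~\cite{MIT}. Some assumption on exponential running times is unavoidable here. By Lemma~\ref{lem:encode}, an algorithm for $\cmfvs$ with running time $2^{\bO(k^{1-\varepsilon})}\poly(n)$ would give a kernel with $\bO(k^{3-\varepsilon})$ edges.

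For planar dominating sets, we show that kernel size and running time determine each other.

\begin{theorem}\label{thm:ds}
For each rational $\alpha>0$, the problem $\cmds$ on planar graphs has a kernel with $\bO(k^{1+\alpha})$ vertices if and only if it can be solved in time $2^{\bO(k^\alpha)}\poly(n)$. In particular, it has a kernel with $\bO(k^{3/2})$ vertices, and under the Satisfiability Hypothesis it has none with $\bO(k^{3/2-\varepsilon})$ vertices for any $\varepsilon>0$.
\end{theorem}

Both upper bounds keep the central idea of~\cite{JS}: when $n$ is large enough in terms of~$k$, an FPT algorithm finds the count in polynomial time. For feedback vertex sets we may thus assume $n\le 2^k$. A variant of Thomass\'e's reduction rule leaves a graph made of $\bO(k^2)$ possibly long paths. Encoding the length of each path in its own gadget then costs $\bO(k^3)$ vertices. To do better, we share $\bO(k)$ gadgets among all paths and store the lengths in the edges leading to them. This is possible because the degree-two vertices of a minimum solution are responsible for pairwise disjoint cycles.

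The vertex lower bounds follow by padding. For the cubic bound, we use the Chinese remainder theorem to store many subproblems of a formula in the lengths of the same paths. A subcubic kernel must map two such instances to the same output, which reveals a linear relation between the counts of the subproblems.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects definitions and known tools. We prove Theorem~\ref{thm:upper} in Section~\ref{sec:fvs}, Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and Theorem~\ref{thm:ds} in Section~\ref{sec:ds}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

We write $[t]=\{1,\dots,t\}$ and use $n$ for the number of vertices of the input graph. Graphs are undirected and loopless. In Sections~\ref{sec:fvs} and~\ref{sec:lower} they may have parallel edges, and a double edge counts as a cycle. A \emph{feedback vertex set} (FVS) is a vertex set meeting every cycle, and $\fvs(G)$ is the minimum size of one. A set $D$ \emph{dominates} a set $U$ if each vertex of $U$ lies in $D$ or has a neighbor there.

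\begin{observation}\label{obs:simple}
Replacing a double edge $uv$ by three paths of length two between $u$ and $v$ does not change the family of minimum feedback vertex sets.
\end{observation}
\begin{proof}
An FVS of the new graph that avoids $u$ and $v$ contains at least two of the new vertices, and exchanging these for $u$ makes it smaller. Hence in both graphs every minimum FVS contains $u$ or~$v$. Once $u$ or $v$ is deleted, neither the double edge nor a new vertex lies on a cycle.
\end{proof}

\begin{lemma}[Expansion lemma, {\cite[Section 2.4]{book}}]\label{lem:expansion}
Consider a bipartite graph with nonempty sides $W$ and $\mathcal T$, where $|\mathcal T|\ge 3|W|$ and no vertex of $\mathcal T$ is isolated. In polynomial time one can find nonempty sets $A\subseteq W$ and $\mathcal B\subseteq\mathcal T$ with $N(\mathcal B)\subseteq A$, and assign to each vertex of $A$ three of its neighbors in $\mathcal B$, so that no vertex of $\mathcal B$ is assigned twice.
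\end{lemma}

We also use the polynomial-time 2-approximation for minimum-weight FVS~\cite{BBF}.

\subsection{Counting kernels}

A \emph{kernel} for a counting problem is a deterministic polynomial-time algorithm that, on input $(G,k)$, returns either the answer or an instance $(G',k')$ of the same problem with the same answer. Bounds on vertices, edges, or bits refer to the returned instance. A nondeterministic algorithm \emph{solves} a counting problem if, on each input, at least one run produces an output and every output is correct.

\begin{lemma}[{\cite[Sections 3 and 4]{JS}}]\label{lem:fpt}
The value $\cmfvs(G,k)$ can be computed in time $2^{\bO(k)}\poly(n)$. For planar $G$, the value $\cmds(G,k)$ can be computed in time $2^{\bO(\sqrt k)}\poly(n)$.
\end{lemma}

\subsection{Circuits with conflicts}

A \emph{circuit} $\Phi$ consists of input gates, NOT gates, and binary AND and OR gates. We write $|\Phi|$ for the number of gates, and assume without loss of generality that the output is an AND gate. A circuit may come with \emph{conflicts}, which are pairs of distinct gates and do not count towards~$|\Phi|$. An assignment to the inputs is \emph{admissible} if the output gate is true and no conflict has both of its gates true.

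The following device multiplies the number of admissible assignments by a selected number. Let $g_1,\dots,g_r$ be gates and let $0\le w_1,\dots,w_r<2^L$ be integers. A \emph{register} for the pairs $(g_i,w_i)$ is built as follows.
\begin{itemize}
\item Add a gate $g_0$ that is true exactly when $g_1,\dots,g_r$ are all false, and put $w_0=1$.
\item Add $L$ inputs, read as a binary number $t$, and let the output additionally require $t\neq0$.
\item For $0\le j<L$, add a gate that is true exactly when $2^j\le t<2^{j+1}$. Put it in conflict with each $g_i$, $0\le i\le r$, for which the binary digit of $w_i$ of value $2^j$ is zero.
\end{itemize}
This takes $\bO(r+L)$ gates and $\bO(rL)$ conflicts. If $g_i$ is the only true gate among $g_0,\dots,g_r$, then exactly $w_i$ values of $t$ are allowed.

\section{Counting feedback vertex sets}\label{sec:fvs}

We first reduce the input to a subdivision of a graph with $\bO(k^2)$ edges. We then rewrite its number of minimum solutions as a sum that a small circuit with conflicts can express. Finally we turn that circuit into a graph.

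\subsection{Reducing the degrees}

Our main rule is that of Thomass\'e~\cite{Tho}, in the form presented in~\cite[Section 9.1]{book}, with expansion three in place of two. This makes the exchange argument strict, so that all minimum solutions are preserved.

\begin{lemma}\label{lem:degree}
Given $(G,k)$, one can in polynomial time either compute $\cmfvs(G,k)$, or compute an instance $(G_1,k_1)$ with the same count and an FVS $Z$ of $G_1$ such that $k_1\le k$, $1\le|V(G_1)|\le n$, $|Z|\le2k$, and all degrees in $G_1$ lie between $2$ and $10k$.
\end{lemma}
\begin{proof}
We repeatedly apply the first applicable rule below, and answer zero if $k$ becomes negative. For a vertex $v$, let $W_v$ be a 2-approximate minimum-weight FVS when $v$ has weight $2k+1$ and all other vertices have weight one.
\begin{description}
\item[(R1)] Lower any edge multiplicity above two to two.
\item[(R2)] Delete a vertex of degree at most one.
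\item[(R3)] If $W_v$ has weight more than $2k$, delete $v$ and decrease $k$ by one.
\end{description}
The first two rules do not affect the minimum solutions. The third preserves the count, since in its situation every FVS of size at most $k$ contains~$v$.

Suppose that none of these rules applies and that $\deg(v)>10k$. Then $W=W_v$ avoids $v$ and has size at most $2k$. Let $\mathcal T$ be the set of components of the forest $G-W-v$ that are adjacent to~$v$. Each has exactly one edge to $v$, since $G-W$ is acyclic. By (R2) at least two edges leave each of these trees, so each has a neighbor in~$W$. By (R1) we have $|\mathcal T|\ge\deg(v)-2|W|>3|W|$. Apply Lemma~\ref{lem:expansion} to the adjacencies between $W$ and $\mathcal T$ to obtain $A$ and~$\mathcal B$.
\begin{description}
\item[(R4)] Delete the edges between $v$ and the trees in $\mathcal B$. Set the multiplicity of $va$ to two for each $a\in A$.
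\end{description}
Let $G^*$ be the resulting graph. In $G-A$, each tree of $\mathcal B$ is attached to the rest by a single edge, so it meets no cycle. Every FVS of $G^*$ contains $v$ or all of $A$, and is therefore an FVS of~$G$.

Conversely, let $X$ be a minimum FVS of $G$, and suppose that $v\notin X$ and $A\not\subseteq X$. For each $a\in A\setminus X$, the set $X$ meets at least two of the three trees assigned to $a$, because two untouched trees would close a cycle through $v$ and~$a$. Remove from $X$ all vertices in trees of $\mathcal B$, and add~$A$. This gives an FVS of size at most $|X|-|A\setminus X|$, a contradiction. So $X$ contains $v$ or all of $A$, and is an FVS of~$G^*$. It follows that $G$ and $G^*$ have the same minimum feedback vertex sets.

Rule (R4) deletes at least $3|A|$ edges and adds at most $2|A|$. Hence every rule decreases $|V(G)|+|E(G)|$, and the process takes polynomial time. If the final graph is empty, the answer is one. Otherwise we compute a 2-approximate FVS $Z$, and answer zero if $|Z|>2k$.
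\end{proof}

\subsection{A formula for the number of solutions}\label{sec:formula}

In this subsection, let $G$ and $Z$ be a graph and an FVS returned by Lemma~\ref{lem:degree}, and assume $k\ge2$. Let $\sigma(G)\ge1$ be the number of minimum feedback vertex sets of~$G$.

Let $K$ consist of $Z$ and all vertices of degree at least three. Since $G-Z$ is a forest,
\[
\sum_{v\notin Z}(\deg(v)-2)\le\sum_{z\in Z}\deg(z)\le 20k^2 .
\]
Hence the degrees of the vertices in $K$ sum to $\bO(k^2)$. The edges of $G$ thus split into $\bO(k^2)$ \emph{links}: paths with both ends in $K$, possibly equal, whose internal vertices lie outside $K$ and have degree two.

The \emph{skeleton} $H$ is obtained by replacing each link $e$, with ends $u$ and $v$, by a path $u,e',e'',v$ with two new vertices. The edge $e'e''$ gets as its weight the number of internal vertices of $e$, and all other edges get weight zero. We write $w(P)$ for the total weight of a subgraph~$P$. The graph $H$ is simple and has $\bO(k^2)$ vertices and edges.

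The cycles of $G$ and $H$ correspond to each other, and the correspondence preserves disjointness. Moreover $\fvs(H)=\fvs(G)$, since in either graph an internal vertex of a link in an FVS can be exchanged for an end of that link. Call $U\subseteq K$ \emph{tight} if the cycles of $H-U$ are pairwise vertex-disjoint and there are exactly $\fvs(H)-|U|$ of them.

\begin{lemma}\label{lem:tight}
For $J\in\{G,H\}$, the minimum feedback vertex sets of $J$ are exactly the sets consisting of a tight set $U$ and one vertex outside $K$ from each cycle of $J-U$. Consequently,
\begin{equation}\label{eq:cycles}
\sigma(G)=\sum_{U\text{ tight}}\ \prod_{C\text{ cycle of }H-U} w(C).
\end{equation}
\end{lemma}
\begin{proof}
Every set of the stated form is an FVS of size $\fvs(J)$. Conversely, let $X$ be a minimum FVS and put $U=X\cap K$. Let $\mu$ be the dimension of the cycle space of $J-U$ over $\mathbb F_2$. Deleting a vertex of degree at most two lowers this dimension by at most one, so $|X\setminus K|\ge\mu$.

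Suppose that two distinct cycles $C,C'$ of $J-U$ intersect. Then they pass through some common vertex $v$ using different pairs of edges. Each of $C$, $C'$, and their symmetric difference has an edge at $v$, so deleting $v$ lowers the dimension by at least two. Deleting any vertex on a cycle lowers it by at least one. Hence $J-U$ has an FVS of size at most $\mu-1$, which contradicts the choice of~$X$.

So the cycles of $J-U$ are disjoint, and $X\setminus K$ consists of one vertex from each. In particular $U$ is tight. Formula~\eqref{eq:cycles} follows because the cycle of $G$ corresponding to $C$ has $w(C)$ vertices outside~$K$.
\end{proof}

We next cut each cycle into pieces from a small fixed collection. For this we use the centroid decomposition, in the way familiar from distance labels for trees~\cite{Pel}.

Let $F$ be the forest $H-Z$. In each tree $T$ of $F$, pick a vertex $c$ such that each component of $T-c$ has at most $|V(T)|/2$ vertices. Put $T_c=T$ and recurse on these components. The \emph{depth} of $c$ is the level of the recursion at which it is picked. Each vertex lies in $\bO(\log k)$ trees $T_c$, at most one for each depth. Every path $Q$ in $F$ has a unique vertex of smallest depth, which we call $\mathrm{top}(Q)$, and $Q$ is contained in $T_{\mathrm{top}(Q)}$.

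A \emph{port} is a neighbor of $Z$ in~$H$. It lies outside $K$, has degree two, and has exactly one neighbor in~$Z$. For a port $p$ and a vertex $c$ with $p\in V(T_c)$, the \emph{arm} $A(p,c)$ is the path from $p$ to $c$ in~$T_c$. There are $\bO(k^2\log k)$ arms.

Call a minimum FVS $X$ of $H$ \emph{normal} if $X\setminus K$ consists of ports. For $p\in X\setminus K$, let $C_p$ be the unique cycle of $H-(X\cap K)$ through $p$, and let $Q_p$ be the component of $C_p-Z$ containing~$p$. Put $A_X(p)=A(p,\mathrm{top}(Q_p))$.

\begin{lemma}\label{lem:arms}
We have
\begin{equation}\label{eq:arms}
\sigma(G)=\sum_{X\text{ normal}}\ \prod_{p\in X\setminus K} w(A_X(p)).
\end{equation}
Moreover, a normal set contains at most one neighbor of each $z\in Z$.
\end{lemma}
\begin{proof}
Let $C$ be a cycle of~$H$. Each component $Q$ of $C-Z$ is a path whose ends are two distinct ports, and it contains no other port. The two arms from these ports to $\mathrm{top}(Q)$ partition the edges of~$Q$. Edges incident with $Z$ have weight zero. Thus $w(C)$ is a sum of weights of arms, with one term for each port on~$C$. Substitute this into~\eqref{eq:cycles} and expand the products. The resulting terms are indexed by a tight set and one port from each remaining cycle. By Lemma~\ref{lem:tight} these are the normal sets, which gives~\eqref{eq:arms}.

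If $p\in X\setminus K$ is adjacent to $z$, then $z$ lies on~$C_p$. The second statement follows because the cycles $C_p$ are disjoint for distinct~$p$.
\end{proof}

\subsection{From circuits to graphs}

We now attach a circuit $\Phi$ to a graph~$B$. A \emph{demand} is a pair $(g,v)$ of a gate and a vertex of~$B$. A pair $(X,y)$ is \emph{valid} if $X$ is a minimum FVS of $B$, the assignment $y$ is admissible, and $v\in X$ for every demand $(g,v)$ whose gate is true under~$y$.

The next construction adapts the standard reduction from constraint satisfaction to \textsc{Independent Set}. Its essential feature is that conflicts and demands cost edges but no vertices.

\begin{lemma}\label{lem:attach}
Let $B$ be a simple graph and let $\Phi$ be a circuit with $\gamma$ conflicts and demands in total. In polynomial time one can add $\bO(|\Phi|)$ vertices and $\bO(|\Phi|+\gamma)$ edges to $B$, and compute an integer $\Delta=\bO(|\Phi|)$, so that the resulting graph $G'$ is simple and
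\begin{itemize}
\item $\fvs(G')\ge\fvs(B)+\Delta$, and
\item the feedback vertex sets of $G'$ of size $\fvs(B)+\Delta$ are in bijection with the valid pairs.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{state} of an input gate is a truth value. A state of any other gate is a tuple of truth values, one for each incoming wire. Each state determines a value of its gate. For the output gate we keep only the state with value true. Let $s_g\le4$ be the number of states of gate $g$, and put $\Delta=\sum_g4(s_g-1)$.

For each state create a \emph{block}, consisting of four vertices and two disjoint edges. Add all edges between two blocks if
\begin{itemize}
\item they represent different states of the same gate, or
\item their gates are connected by a wire and their states disagree on its value, or
\item their gates form a conflict and both states have value true.
\end{itemize}
For each demand $(g,v)$, join $v$ to all vertices in the blocks of $g$ with value true. The size bounds are immediate.

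Consider an induced forest within the blocks of one gate. It cannot meet three blocks, as this would give a triangle. If it meets two, then it has just one vertex in one of them, as otherwise it would contain a 4-cycle. Its vertices in the other block must then be independent, so it has at most three vertices in total. Thus such a forest has at most four vertices, with equality only if it is a block.

Every FVS of $G'$ therefore has at least $\fvs(B)+\Delta$ vertices. If it has exactly this many, then it meets $B$ in a minimum FVS $X$ and leaves precisely one block of each gate. A block together with a vertex joined to it contains a triangle. So no two surviving blocks are joined, and no surviving vertex of $B$ is joined to a surviving block. This says that the surviving states describe the evaluation of $\Phi$ on an assignment $y$ for which $(X,y)$ is valid.

Conversely, given a valid pair, delete $X$ and all blocks not used in the evaluation on~$y$. What remains is the disjoint union of $B-X$ and a matching. The two constructions are inverse to each other.
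\end{proof}

Demands can force a vertex into the solution, but cannot keep it out. By using two copies of the graph, we let the circuit read the solution exactly.

\begin{lemma}\label{lem:read}
Let $H$ be a simple graph, and let $\Phi$ be a circuit with $\gamma$ conflicts whose inputs include $x_v$ for $v\in V(H)$. Suppose that there are $\sigma\ge1$ admissible assignments in which $x$ is the indicator vector of a minimum FVS of~$H$. In polynomial time one can compute an integer $\Delta=\bO(|\Phi|)$ and a simple graph $G'$ with $\bO(|\Phi|)$ vertices and $\bO(|E(H)|+|\Phi|+\gamma)$ edges, such that $\fvs(G')=\fvs(H)+\Delta$ and $G'$ has exactly $\sigma$ minimum feedback vertex sets.
\end{lemma}
\begin{proof}
Take two disjoint copies of $H$, and denote the copies of $v$ by $v^1$ and~$v^2$. For each $v$ add a vertex $\bar v$ with double edges to $v^1$ and~$v^2$. Call this graph~$B$. An FVS of $B$ restricts to feedback vertex sets $X_1,X_2$ of $H$, and the set $R$ of those $v$ for which $\bar v$ survives lies in $X_1\cap X_2$. Its size is
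\[
|X_1|+|X_2|+|V(H)|-|R|\ \ge\ |V(H)|+|X_1\cup X_2|\ \ge\ |V(H)|+\fvs(H).
\]
Equality holds exactly when $X_1=X_2=R$ is a minimum FVS of $H$, and each such choice does give an FVS of~$B$.

Make $B$ simple by Observation~\ref{obs:simple}. For each $v$, add a gate $\neg x_v$ and the demands $(x_v,v^1)$ and $(\neg x_v,\bar v)$. A minimum FVS of $B$ satisfies these demands exactly when $x$ is the indicator vector of~$R$. So there are $\sigma\ge1$ valid pairs. Apply Lemma~\ref{lem:attach} and add $|V(H)|$ to the integer it returns. The size bounds hold since $|V(H)|\le|\Phi|$.
\end{proof}

\begin{lemma}\label{lem:encode}
Given $(G,k)$, one can in polynomial time either compute $\cmfvs(G,k)$ or compute an instance $(G',k')$ with the same count, with $G'$ simple, that satisfies whichever of the following we choose:
\begin{enumerate}
\item[(i)] $|V(G')|,|E(G')|,k'=\bO(k^2\log n)$;
\item[(ii)] $|V(G')|,k'=\bO(k^2\log k+k\log n)$ and $|E(G')|=\bO(k^2\log k\log n)$.
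\end{enumerate}
\end{lemma}
\begin{proof}
If $k\le1$, we compute the answer directly. Otherwise apply Lemma~\ref{lem:degree} to get $(G_1,k_1)$ and $Z$, and use the notation of Section~\ref{sec:formula} for~$G_1$. Put $L=\lfloor\log_2n\rfloor+1$, so that every subgraph of $H$ has weight less than~$2^L$.

It suffices to build a circuit as in Lemma~\ref{lem:read} with $\sigma=\sigma(G_1)$. The graph $G'$ from that lemma then has as many minimum solutions as $G_1$, and $\fvs(G')=\fvs(G_1)+\Delta$. So we can take $k'=k_1+\Delta$. Below, $X$ is the minimum FVS of $H$ indicated by the inputs~$x$.

For (i), the circuit requires that $e''\notin X$ for every link~$e$. It has one register for each link, for the single pair $(x_{e'},w(e'e''))$. By Lemma~\ref{lem:tight}, the total number of admissible assignments is the expansion of~\eqref{eq:cycles}. There are $\bO(k^2L)$ gates and conflicts.

For (ii), we express~\eqref{eq:arms} in three steps.

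\emph{Finding the cycles.} The circuit requires $X$ to be normal. It has one further input for each edge of $H$, and these inputs describe an edge set~$Y$. It requires that the number of edges of $Y$ at a vertex is zero on $X\cap K$, two on $X\setminus K$, and zero or two elsewhere. Counting up to three at each vertex takes $\bO(k^2)$ gates in total.

These conditions say that $Y$ is a union of disjoint cycles of $H-(X\cap K)$ that covers $X\setminus K$. By Lemma~\ref{lem:tight}, exactly one set $Y$ satisfies them, namely the union of the cycles~$C_p$.

\emph{Finding the arms.} For each $c\in V(F)$ and $u\in V(T_c)$, compute whether all edges of the path from $u$ to $c$ in $T_c$ belong to~$Y$. Proceeding outwards from $c$, this takes $\bO(1)$ gates per pair. For each arm $A(p,c)$, add a gate $a_{p,c}$. It is true exactly when $p\in X$ and $c$ has the smallest depth among the arms $A(p,\cdot)$ whose edges all lie in~$Y$. Scanning the arms of $p$ in order of depth takes $\bO(1)$ gates per arm.

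For $p\in X\setminus K$, a path in $F$ that starts at $p$ has all its edges in $Y$ exactly when it is contained in~$Q_p$. Hence the true gates $a_{p,c}$ are precisely those of the arms $A_X(p)$.

\emph{Multiplying the weights.} For each $z\in Z$, add one register for all pairs $(a_{p,c},w(A(p,c)))$ with $p$ adjacent to~$z$. By Lemma~\ref{lem:arms}, at most one of these gates is true. So a normal set $X$ extends to exactly $\prod_{p\in X\setminus K}w(A_X(p))$ admissible assignments. By~\eqref{eq:arms}, the total is~$\sigma(G_1)$.

There are at most $2k$ registers, and each arm belongs to one of them. The circuit therefore has $\bO(k^2\log k+kL)$ gates and $\bO(Lk^2\log k)$ conflicts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $n>2^k$, the algorithm of Lemma~\ref{lem:fpt} finds the answer in polynomial time. Otherwise $\log_2n\le k$, and the two parts of Lemma~\ref{lem:encode} give the two sets of bounds.
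\end{proof}

\section{Lower bounds for counting feedback vertex sets}\label{sec:lower}

Throughout this section, $\psi$ is a 3-CNF formula with $m$ clauses and $\nu\le3m$ variables.

\subsection{The number of vertices}

A graph with few vertices has few solutions. We can therefore force a kernel to output the answer by making the answer large.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Suppose that the kernel returns graphs with at most $ck^{2-\varepsilon}$ vertices. Given $(G,k)$ with $k\ge1$, choose an integer $\ell\ge2$ with $\ell=\bO(k^{1-\varepsilon})$ and $k\ell>c(2k)^{2-\varepsilon}$. Let $G^+$ be the disjoint union of $G$ and $k$ cycles of length~$2^\ell$. Then
\[
\cmfvs(G^+,2k)=2^{k\ell}\cdot\cmfvs(G,k).
\]
Run the kernel on $(G^+,2k)$. If it returns the count, divide by~$2^{k\ell}$. If it returns an instance, that instance has fewer than $2^{k\ell}$ vertex subsets, and so $\cmfvs(G,k)=0$. This computes $\cmfvs(G,k)$ in time $2^{\bO(k^{1-\varepsilon})}\poly(n)$.

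Now apply Lemma~\ref{lem:attach} to the empty graph and a circuit of size $\bO(m)$ that evaluates~$\psi$. This gives an instance with parameter $\Delta=\bO(m)$ whose count is the number of satisfying assignments of~$\psi$.
\end{proof}

\subsection{The number of bits}

We want an instance whose count depends on the lengths of nearly $k^2$ cycles, with nearly $k$ of them relevant to any one solution. By Lemma~\ref{lem:tight}, the cycles relevant to one solution must be disjoint. We arrange this with the induced matchings of Ruzsa and Szemer\'edi~\cite{RS}. Related packings were introduced into kernelization by Dell and van Melkebeek~\cite{DvM}.

We use Behrend's construction~\cite{Beh}. In time $\poly(q)$, it gives a set $S\subseteq[q]$ of size $q^{1-o(1)}$ in which $x+x'=2x''$ implies $x=x'=x''$.

\begin{lemma}\label{lem:compose}
Fix an integer $d\ge1$. From $\psi$ one can compute in polynomial time an integer $N$ with $m\le N\le m^{1+o(1)}$ and the following property. Given integers $3\le w_{i,j,\beta}\le W$ for $i\in[N]$, $j\in[\nu]$, and $\beta\in\{0,1\}$, one can construct in time $\poly(m,W)$ a simple graph $G$ and an integer $k=\bO(N^{1+1/d})$ with
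\begin{equation}\label{eq:compose}
\cmfvs(G,k)=\sum_{i\in[N]}\ \sum_{y\text{ satisfies }\psi}\ \prod_{j\in[\nu]}w_{i,j,y_j}.
\end{equation}
\end{lemma}
\begin{proof}
Take the least $q$ whose Behrend set $S$ satisfies $|S|^d\ge6m$. Put $N=q^d$, which has the required size, and identify $[N]$ with~$[q]^d$. Fix distinct vectors $x_{j,\beta}\in S^d$ for $j\in[\nu]$ and $\beta\in\{0,1\}$. Put $r=|S|^d$ and $h=2(3q)^d$. We build a graph $B$ as follows.
\begin{itemize}
\item Create $h$ \emph{terminals}, named $a_u$ and $b_u$ for $u\in[3q]^d$.
\item For $i\in[q]^d$ and $x\in S^d$, create a cycle $C_{i,x}$ from the edge $a_{i+x}b_{i+2x}$ and a path between its ends through new vertices. Its length is $w_{i,j,\beta}$ if $x=x_{j,\beta}$, and three if $x$ is none of these vectors. Distinct pairs $(i,x)$ use distinct pairs of terminals.
\item For $\ell\in[d]$ and $t\in[q]$, create an independent set $U_{\ell,t}$ of $h$ vertices. Join each of its vertices by double edges to all vertices of $U_{\ell,t'}$ for $t'\ne t$, to all $a_u$ with $u_\ell-t\notin S$, and to all $b_u$ with $(u_\ell-t)/2\notin S$.
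\end{itemize}
Let $V_i=\{a_{i+x},b_{i+2x}:x\in S^d\}$. A vertex set has \emph{type $i$} if it consists of all sets $U_{\ell,t}$ with $t\ne i_\ell$, all terminals outside $V_i$, and one vertex from each of the $r$ disjoint cycles $C_{i,x}$ with $x\in S^d$. Such a set has size $f=d(q-1)h+h-r$.

\begin{claim}\label{claim:type}
The minimum feedback vertex sets of $B$ are exactly the sets that have a type.
\end{claim}
\begin{proof}
Suppose that both terminals of a cycle $C_{i',x'}$ lie in~$V_i$. Then $i'+x'=i+x$ and $i'+2x'=i+2x''$ for some $x,x''\in S^d$. Subtracting gives $x+x'=2x''$. Hence $x=x'$ in every coordinate, and $i'=i$.

Now delete a set of type~$i$. The surviving vertices of the sets $U_{\ell,t}$ are isolated. Each cycle $C_{i',x'}$ with $i'\ne i$ has lost a terminal, so its other edges lie on no cycle. The disjoint cycles $C_{i,x}$ have each lost a vertex. Thus the set is an FVS.

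Conversely, let $X$ be an FVS with $|X|\le f$. For each $\ell$, it contains all but at most one of the sets $U_{\ell,t}$ entirely. If it contained all of them for some $\ell$, we would have $|X|\ge d(q-1)h+h>f$. So for each $\ell$ there is a unique $i_\ell$ with $U_{\ell,i_\ell}\not\subseteq X$. The double edges force all terminals outside $V_i$ into $X$, and $X$ meets every cycle~$C_{i,x}$. Hence $X$ contains a set of type $i$, and equals it.
\end{proof}

Make $B$ simple by Observation~\ref{obs:simple}. Let $\Phi$ be a circuit whose inputs encode a vector $i$ in binary and an assignment $y\in\{0,1\}^\nu$. It accepts if $i\in[q]^d$ and $y$ satisfies~$\psi$. It has no conflicts, and has the following additional gates and demands.
\begin{itemize}
\item For all $\ell$ and $t$, a gate that is true exactly when $i_\ell\ne t$. It demands every vertex of~$U_{\ell,t}$.
\item For all $u$, a gate that is true exactly when $u\notin\{i+x_{j,y_j}:j\in[\nu]\}$. It demands~$a_u$.
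\end{itemize}
We can achieve $|\Phi|=\bO(N\log N)$; only the last family of gates needs an explanation. Read vectors as integers in base $3q+1$, so that the sums $i+x$ involve no carries. The indicator vector of $\{x_{j,y_j}:j\in[\nu]\}$ has length $\bO(N)$, and each entry is a constant or a literal of~$y$. Shift it by $i$, using $\bO(\log N)$ conditional shifts by powers of two, and negate the result.

Fix an accepted input $(i,y)$. By Claim~\ref{claim:type}, a minimum FVS satisfies the first family of demands exactly when it has type~$i$. The second family forces the choice $a_{i+x}$ on $C_{i,x}$, unless $x=x_{j,y_j}$ for some~$j$. In that case all $w_{i,j,y_j}$ choices are allowed. So the number of valid pairs is the right side of~\eqref{eq:compose}.

Apply Lemma~\ref{lem:attach} to obtain $G$, and put $k=f+\Delta=\bO(qN+N\log N)=\bO(N^{1+1/d})$. If there is no valid pair, then $\fvs(G)>k$, so~\eqref{eq:compose} holds in that case too.
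\end{proof}

It remains to turn a small kernel into a nondeterministic algorithm. The idea of guessing collisions of the kernel in order to prune a search tree comes from~\cite{NPcoNP}. We use collisions to obtain linear relations, and run one search for each of many primes at the same time.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Take $d=\lceil24/\varepsilon\rceil$, let $N$ be as in Lemma~\ref{lem:compose}, and put $P=\lceil N^{1-\varepsilon/2}\rceil$. For a binary string $\pi$ of length at most $\nu$, let $s(\pi)$ be the number of satisfying assignments of $\psi$ that begin with~$\pi$. Let $s$ be the total number of satisfying assignments.

Split the first $(\nu+1)P$ primes into $\nu+1$ groups of size~$P$. These primes have $\bO(\log N)$ bits each. For each group $\mathcal P$, we will compute $s\bmod p$ for \emph{some} $p\in\mathcal P$. This determines $s$ by the Chinese remainder theorem, since a product of $\nu+1$ distinct primes exceeds~$2^\nu$. So fix a group~$\mathcal P$.

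\emph{Encoding prefixes.} A \emph{table} consists of a string $\pi_{i,p}$ of length at most $\nu$ for each $i\in[N]$ and $p\in\mathcal P$. Put $W=2+\prod_{p\in\mathcal P}p=2^{\bO(P\log N)}$. Given a table, choose $3\le w_{i,j,\beta}\le W$ such that, for each $p\in\mathcal P$,
\[
w_{i,j,\beta}\equiv
\begin{cases}
0\pmod p&\text{if $\pi_{i,p}$ has a $j$th bit and it differs from $\beta$,}\\
1\pmod p&\text{otherwise.}
\end{cases}
\]
Modulo $p$, the product in~\eqref{eq:compose} is one if $y$ begins with $\pi_{i,p}$, and zero otherwise. The instance from Lemma~\ref{lem:compose} therefore satisfies
\begin{equation}\label{eq:residue}
\cmfvs(G,k)\equiv\sum_{i\in[N]}s(\pi_{i,p})\pmod p\qquad\text{for all }p\in\mathcal P.
\end{equation}
The \emph{image} of the table is the output of the kernel on this instance. It can be computed in time $2^{\bO(P\log N)}$, and it determines $\cmfvs(G,k)$.

If the image is an instance, it has $\bO(N^{(1+1/d)(3-\varepsilon)})=\bO(N^{3-7\varepsilon/8})$ bits. If it is the count, then it is at most $N2^\nu W^\nu$ and has $\bO(NP\log N)=\bO(N^2)$ bits. So all images have length less than some integer $R=\bO(N^{3-7\varepsilon/8})$. Put
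\[
M=2^{\lceil R/(NP)\rceil}=2^{\bO(N^{1-3\varepsilon/8})}.
\]
Then there are fewer than $M^{NP}$ different images.

\emph{The search.} For each $p\in\mathcal P$ we maintain a list $\Lambda_p$ of at most $NM$ strings, with coefficients $\lambda_{p,\pi}\in\mathbb Z_p$, such that
\begin{equation}\label{eq:invariant}
s\equiv\sum_{\pi\in\Lambda_p}\lambda_{p,\pi}\,s(\pi)\pmod p.
\end{equation}
Initially each list holds the empty string with coefficient one. We repeatedly perform the first applicable step.
\begin{enumerate}
\item If all strings in some $\Lambda_p$ have length $\nu$, evaluate $\psi$ on them. Obtain $s\bmod p$ from~\eqref{eq:invariant} and stop.
\item If some list has fewer than $NM$ strings, replace a shortest string $\pi$ in it by $\pi0$ and~$\pi1$. Both inherit the coefficient of~$\pi$.
\item Otherwise, divide each $\Lambda_p$ into $N$ disjoint rows of $M$ strings. Consider the $M^{NP}$ tables in which $\pi_{i,p}$ comes from row $i$ of~$\Lambda_p$. Guess two distinct such tables $(\pi_{i,p})$ and $(\pi'_{i,p})$, and abort unless their images agree. Pick $i_0$ and $p$ with $\pi_{i_0,p}\ne\pi'_{i_0,p}$. By~\eqref{eq:residue},
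\[
s(\pi_{i_0,p})\equiv\sum_{i}s(\pi'_{i,p})-\sum_{i\ne i_0}s(\pi_{i,p})\pmod p.
\]
All strings on the right belong to $\Lambda_p\setminus\{\pi_{i_0,p}\}$. Substitute this relation into~\eqref{eq:invariant}, update the coefficients, and remove $\pi_{i_0,p}$ from~$\Lambda_p$.
\end{enumerate}
Every step preserves~\eqref{eq:invariant}, so every output is correct. By the pigeonhole principle, Step~3 always has a guess that does not abort.

To bound the number of steps, fix a list. When a string of length $\ell$ in it is split for the first time, the list has no shorter string. It thus never receives another string of length $\ell$, and at most $NM$ strings of this length are ever split. So each list undergoes at most $\nu NM$ splits. It undergoes at most as many removals, since it never becomes empty.

The total time over all groups is therefore
\[
M\cdot2^{\bO(P\log N)}=2^{\bO(N^{1-3\varepsilon/8})}.
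\]
Since $N\le m^{1+o(1)}$, this is $2^{\bO(m^{1-\varepsilon/3})}$.
\end{proof}

The proof uses only that the output of the kernel determines the count. The bound thus also holds for count-preserving compressions into any other problem.

\section{Counting dominating sets in planar graphs}\label{sec:ds}

Graphs in this section are simple. In place of the protrusion decomposition of~\cite{JS}, we use the domination cores of Drange et al., which exist in every class of bounded expansion.

\begin{lemma}[\cite{Dra}]\label{lem:core}
Given a planar graph $G$ and an integer $k$, one can in polynomial time either conclude that $G$ has no dominating set of size at most $k$, or find a set $Z$ of $\bO(k)$ vertices such that every minimum-size set dominating $Z$ dominates~$V(G)$.
\end{lemma}

Vertices outside $Z$ with the same neighbors in $Z$ are interchangeable. We keep one from each class, and record the size of the class in a pendant tree.

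Let $T$ be a tree with root~$x$. Among the sets $D\subseteq V(T)$ that dominate $V(T)\setminus\{x\}$, call those that minimize $|D\setminus\{x\}|$ \emph{optimal}, and call the minimum the \emph{cost} of~$T$. We say that $T$ \emph{represents} an integer $w\ge1$ if all optimal sets dominate $x$, exactly one of them omits $x$, and exactly $w$ of them contain~$x$. Trees attached at different vertices of a graph can be optimized independently, which gives the following.

\begin{observation}\label{obs:trees}
Let $H$ be a graph and $Q\subseteq V(H)$. Obtain $H^+$ by identifying each $x\in Q$ with the root of a new tree of cost $c_x$ that represents~$w_x$. A set $D\subseteq V(H)$ can be extended by new vertices to dominate $V(H^+)\setminus Q$ if and only if it dominates $V(H)\setminus Q$. In that case the smallest extensions add $\sum_{x\in Q}c_x$ vertices, there are $\prod_{x\in D\cap Q}w_x$ of them, and they all dominate~$V(H^+)$.
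\end{observation}

\begin{lemma}\label{lem:tree}
For each $w\ge1$, a tree with $\bO(1+\log w)$ vertices that represents $w$ can be constructed in polynomial time, together with its cost.
\end{lemma}
\begin{proof}
A star with three leaves, rooted at a leaf, represents~$1$. Identifying the roots of trees that represent $a$ and $b$ gives a tree that represents~$ab$.

Next, suppose that we have trees representing $a_1,\dots,a_t$, where $t\ge0$. Take a path $x,y,z,u$ and make $u$ adjacent to the roots $x_1,\dots,x_t$ of these trees. Attach trees representing $1$ at $x$ and at $z$, and let $x$ be the root. Apply Observation~\ref{obs:trees} with $Q=\{x,z,x_1,\dots,x_t\}$. It remains to dominate $y$ and $u$, which needs at least one vertex other than~$x$. The sets that use exactly one such vertex are $\{z\}$, $\{x,z\}$, $\{x,u\}$, and $\{x,x_i\}$ for $i\in[t]$. Hence the new tree represents $2+a_1+\dots+a_t$.

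This yields $2$ and~$3$. For even $w\ge4$ use $w=2\cdot(w/2)$, and for odd $w\ge5$ use $w=2+(w-3)+1$. Each step adds $\bO(1)$ vertices, and any two consecutive steps at least halve~$w$.
\end{proof}

\begin{lemma}\label{lem:dsreduce}
Given a planar graph $G$ and an integer $k$, one can in polynomial time either compute $\cmds(G,k)$ or compute a planar instance $(G',k')$ with the same count and $|V(G')|,k'=\bO(k\log n)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:core}, and answer zero in its first case. Otherwise the minimum dominating sets of $G$ are exactly the minimum-size sets dominating~$Z$.

Group the vertices outside $Z$ that have a neighbor in $Z$ by their neighborhoods in~$Z$. Let $Q$ contain one vertex from each class, and let $w_x$ be the size of the class of $x\in Q$. At most $|Z|$ vertices of $Q$ have one neighbor in~$Z$. At most $3|Z|$ have two, since they correspond to the edges of a simple planar graph on~$Z$. At most $2|Z|$ have three or more, by Euler's bound for bipartite planar graphs. So $H=G[Z\cup Q]$ has $\bO(k)$ vertices.

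A minimum-size set dominating $Z$ in $G$ consists of vertices of $Z$ and at most one vertex from each class. Replace these by their representatives. The result is a minimum-size set $D$ dominating $Z$ in $H$, and each such $D$ arises in $\prod_{x\in D\cap Q}w_x$ ways.

Let $G'$ be the planar graph $H^+$ built with the trees of Lemma~\ref{lem:tree}. By Observation~\ref{obs:trees}, it has as many minimum dominating sets as $G$, and their size is larger by $\sum_{x\in Q}c_x$. Put $k'=k+\sum_{x\in Q}c_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
Suppose that there is an algorithm with running time $2^{\bO(k^\alpha)}\poly(n)$. If $\log_2n>k^\alpha$, it runs in polynomial time. Otherwise Lemma~\ref{lem:dsreduce} gives $|V(G')|,k'=\bO(k^{1+\alpha})$. By Lemma~\ref{lem:fpt}, this applies with $\alpha=1/2$.

Conversely, suppose that there is a kernel with at most $ck^{1+\alpha}$ vertices. Given $(G,k)$ with $k\ge1$, choose $\ell\ge2$ with $\ell=\bO(k^\alpha)$ and $k\ell>c(3k)^{1+\alpha}$. Add $k$ disjoint copies of $K_{2,2^\ell}$ and raise the parameter to~$3k$. Each copy is planar and has $2^{\ell+1}+1$ minimum dominating sets, all of size two. So the count is multiplied by a known number larger than~$2^{k\ell}$. As in the proof of Theorem~\ref{thm:lower}(a), either the kernel outputs the new count or the count is zero. This takes time $2^{\bO(k^\alpha)}\poly(n)$.

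Finally, 3-SAT reduces in polynomial time to \textsc{Dominating Set} on planar graphs with $\bO(m^2)$ vertices~\cite[Chapter 14]{book}. For rational $0<\varepsilon<1/2$, a kernel with $\bO(k^{3/2-\varepsilon})$ vertices would thus solve 3-SAT in time $2^{\bO(m^{1-2\varepsilon})}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under the Satisfiability Hypothesis and its nondeterministic analogue, the optimal kernel exponents for counting minimum feedback vertex sets are two for vertices and three for total size. For minimum dominating sets in planar graphs the exponent is $3/2$. In both cases, counting requires polynomially larger kernels than deciding.

Our lower bounds do not settle logarithmic factors. They also use that the output of the kernel alone determines the answer, so they do not directly cover the lifting step of~\cite{LMSZ}. In particular, the padding argument fails in that model. Does lifting allow a kernel of nearly linear size for planar $\cmds$? It would also be interesting to have an analogue of Theorem~\ref{thm:ds} for feedback vertex sets. Would an algorithm for $\cmfvs$ with running time $2^{\bO(k^{1-\delta})}\poly(n)$ yield a kernel with $\bO(k^{2-\varepsilon})$ vertices for some $\varepsilon>0$?

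\begin{thebibliography}{99}

\bibitem{AFN} J.~Alber, M.~R. Fellows, and R.~Niedermeier. Polynomial-time data reduction for dominating set. \emph{J. ACM}, 51(3), 2004.

\bibitem{BBF} V.~Bafna, P.~Berman, and T.~Fujito. A 2-approximation algorithm for the undirected feedback vertex set problem. \emph{SIAM J. Discrete Math.}, 12(3), 1999.

\bibitem{Beh} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32(12), 1946.

\bibitem{book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM}, 61(4), 2014.

\bibitem{Dra} P.~G. Drange, M.~S. Dregi, F.~V. Fomin, S.~Kreutzer, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, F.~Reidl, F.~S\'anchez Villaamil, S.~Saurabh, S.~Siebertz, and S.~Sikdar. Kernelization and sparseness: the case of Dominating Set. In \emph{STACS}, 2016. arXiv:1411.4575.

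\bibitem{FLSZ} F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and M.~Zehavi. \emph{Kernelization: Theory of Parameterized Preprocessing}. Cambridge University Press, 2019.

\bibitem{Iwa} Y.~Iwata. Linear-time kernelization for feedback vertex set. In \emph{ICALP}, 2017.

\bibitem{JS} B.~M.~P. Jansen and B.~van der Steenhoven. Kernelization for counting problems on graphs: Preserving the number of minimum solutions. In \emph{IPEC}, 2023. arXiv:2310.04303.

\bibitem{NPcoNP} \emph{Kernelization lower bounds under $\mathrm{NP}\ne\mathrm{coNP}$}. Preprint, arXiv:2612.25558, 2026.

\bibitem{KST} E.~J. Kim, M.~Serna, and D.~M. Thilikos. Data-compression for parametrized counting problems on sparse graphs. In \emph{ISAAC}, 2018.

\bibitem{LMSZ} D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi. Kernelization of counting problems. In \emph{ITCS}, 2024. arXiv:2308.02188.

\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. Preprint, arXiv:2611.02650, 2026.

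\bibitem{Pel} D.~Peleg. Proximity-preserving labeling schemes. \emph{J. Graph Theory}, 33(3), 2000.

\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, 1978.

\bibitem{SH} R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard problems. \emph{Math. Systems Theory}, 23, 1990.

\bibitem{Sub} \emph{Subquadratic vertex kernels and lower bounds for Feedback Vertex Set}. Preprint, arXiv:2612.39206, 2026.

\bibitem{Tho} S.~Thomass\'e. A $4k^2$ kernel for feedback vertex set. \emph{ACM Trans. Algorithms}, 6(2), 2010.

\bibitem{Thu} M.~Thurley. Kernelizations for parameterized counting problems. In \emph{TAMC}, 2007.

\end{thebibliography}
\end{document}
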